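\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\providecommand{\Hv}{\mathbf{H}} \providecommand{\xv}{\mathbf{x}}
\providecommand{\Cc}{{\mathcal C}} \providecommand{\Fc}{{\mathcal F}}
\providecommand{\Gc}{{\mathcal G}} \providecommand{\Bc}{{\mathcal B}}
\providecommand{\Wc}{{\mathcal W}} \providecommand{\CN}{{\mathcal{CN}}}
\providecommand{\E}{{\mathsf E}} \providecommand{\Qh}{\hat{Q}}
\DeclareMathOperator{\tr}{tr} \DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re} \DeclareMathOperator{\Cov}{Cov}

\title{Gaussian Broadcast Channels with Confidential Messages for Any Number of Users}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A transmitter that serves several wireless users may have to hide each user's
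data from all the others. This paper studies a multi-antenna Gaussian broadcast
channel with $K$ users, in which every message must stay secret from the other
$K-1$ users even if they pool their observations. The secrecy capacity region
was known for $K=2$. Here it is determined for every $K$ and every channel
matrix of full row rank, at all rate vectors whose entries exceed a threshold
that does not depend on the total power. This gives the exact secrecy sum
capacity at all sufficiently large finite powers. Under a matrix power
constraint of high signal-to-noise ratio, the entire region is determined, and
for $K\ge3$ it is in general not a rectangle. The coding scheme bins jointly
Gaussian codebooks. The converse uses auxiliary receivers and couples the users
through their estimation errors. For all remaining channels and rates, the
region is determined within one bit per receive antenna. A three-user example
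illustrates the results.
\end{abstract}

\section{Introduction}

The users of a wireless downlink hear one another's signals, so each of them is
a potential eavesdropper. Wyner \cite{Wyner} showed that channel noise can
protect a message without a shared key, and Csisz\'ar and K\"orner \cite{CK}
found the secrecy capacity of a general broadcast channel with one confidential
message.

Liu and Poor \cite{LP} considered two mutually confidential messages sent by a
multi-antenna transmitter to two single-antenna users. They proved that secret
dirty-paper coding achieves the secrecy capacity region under a total power
constraint. Liu, Liu, Poor and Shamai \cite{LLPS} extended this to two
multi-antenna users. They also found that under a matrix power constraint the
region is a rectangle, so that both users attain their wiretap capacities at
once. Common and private messages were added in \cite{LLPS2,EU2,GP}, again for
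two users. For many users, the capacity region is known when the only
eavesdropper is external \cite{EU1}.

When more than two users eavesdrop on one another, much less is known. Geraci
\emph{et al.} \cite{Geraci} studied the model in which the unintended users
cooperate, obtained rates achievable by linear precoding, and noted that the
secrecy capacity region is open. To our knowledge, apart from channels that
decouple, no boundary point at which three or more users have positive rates
has been determined. The two-user converses bound each rate by its own wiretap
capacity, and we shall see that these bounds cannot in general be met
simultaneously by three users.

We have two aims for this model: a coding scheme for any number of users, and a
converse that captures the tradeoff between them. The scheme is a $K$-user
version of double binning \cite{LMSY}, analyzed by the method of \cite{YAG}. The
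converse is the main contribution. It draws on three known tools: channel
enhancement \cite{WSS}, Ozarow's auxiliary observation that makes two variables
conditionally independent \cite{Ozarow} (see also \cite{GN}), and the use of
Fisher information in wiretap converses \cite{EU1}. The new step is an
inequality between the estimation errors of one user and of the coalition
opposing another, under which the first-order gains of all users cancel. The
resulting bound is exact above a fixed rate threshold. We do not determine the
region exactly below that threshold, where our bounds differ by at most one bit
per receive antenna.

\section{System Model and Definitions}

\subsection{Channel Model}

The transmitter has $t$ antennas and user $k$ has $m_k$ antennas. At time $i$,
user $k$ receives
\begin{equation}
Y_{k,i}=\Hv_k\xv_i+Z_{k,i},\qquad k=1,\dots,K,\quad K\ge2, \label{eq:ch}
\end{equation}
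where the noises are independent $\CN(0,I)$ vectors. The matrices $\Hv_k$ are
known to all, and $\Hv$ is the $m\times t$ matrix obtained by stacking them,
with $m=\sum_k m_k$. We consider the total power constraint
$\frac1n\sum_i\E\|\xv_i\|^2\le P$ and the matrix power constraint
$\frac1n\sum_i\E[\xv_i\xv_i^*]\preceq S$. The channel of \cite{LP} is the case
$K=2$, $m_1=m_2=1$.

Logarithms are natural. We write $^*$ for the conjugate transpose, $|\cdot|$ for
the determinant, $\|\cdot\|$ for the operator norm, and $\|x\|_A^2=x^*Ax$. The
subscript $-k$ collects all indices other than $k$. An $m\times m$ matrix $F$ is
split into blocks $F_{jk}$ of size $m_j\times m_k$ and block columns $F_k$, and
$\diag F$ is its block-diagonal part. The projector onto the $k$th block of
coordinates is $E_k$.

\subsection{Channel Parameters}

Let $\Sigma\succ0$ be a covariance matrix for the noiseless output $X=\Hv\xv$,
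and put
\[
Q=\Sigma^{-1},\qquad A_k=Q+E_k,\qquad B_k=Q+I-E_k .
\]
For Gaussian $X$, these are the inverse covariance matrices of $X$ given
nothing, given $Y_k$, and given $Y_{-k}$. For an invertible $m\times m$ matrix
$b$, let $a=(b^{-1})^*$, and define
\begin{equation}
\alpha_k=a_k^*A_k^{-1}a_k,\qquad \beta_k=b_k^*B_kb_k,\qquad
\rho_k(\Sigma,b)=-\log|\alpha_k|-\log|\beta_k| . \label{eq:rho}
\end{equation}
The converse also uses
\[
p_k=A_k^{-1}a_k\alpha_k^{-1},\qquad g_k=B_kb_k\beta_k^{-1},\qquad
q_k=b_k-p_k,\qquad s_k=a_k-g_k .
\]
Since $a_k^*q_k=0$ and $A_kp_k=a_k\alpha_k^{-1}$, we have
\begin{equation}
b_k^*A_kb_k=\alpha_k^{-1}+q_k^*A_kq_k. \label{eq:pyth}
\end{equation}
Given positive weights $\mu_1,\dots,\mu_K$, we call $b$ \emph{balanced} for
$\mu$ if
\begin{equation}
\mu_j\,a_k^*p_j=\mu_k\,g_k^*b_j=:\Theta_{kj}\qquad\text{for all }j\ne k.
\label{eq:bal}
\end{equation}
In that case the identity $ab^*=ba^*=I$ gives
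\begin{equation}
\mu_ks_k=-\sum_{j\ne k}a_j\Theta_{kj}^*,\qquad
\mu_jq_j=-\sum_{k\ne j}b_k\Theta_{kj}. \label{eq:sq}
\end{equation}

\subsection{Definitions}

A code of length $n$ has independent uniform messages $W_k$ of rates $R_k$, a
stochastic encoder, and one decoder for each user. A rate vector is achievable
if there is a sequence of codes that meet the power constraint, have vanishing
error probabilities, and satisfy
\begin{equation}
\tfrac1nI(W_k;Y_{-k}^n)\to0\qquad\text{for every }k. \label{eq:sec}
\end{equation}
The closure of the set of achievable vectors is the \emph{secrecy capacity
region}, written $\Cc_s(P)$ or $\Cc_s(S)$. It is convex by time sharing.

Let $\Cc(\Sigma)$ be the region for $\Hv=I$ and $S=\Sigma$. If
$\Sigma=\Hv S\Hv^*\succ0$, then $\Cc_s(S)=\Cc(\Sigma)$, because a signal $X$ can
be produced by the input $S\Hv^*\Sigma^{-1}X$. If $\Hv$ has full row rank, put
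$\Gamma=(\Hv\Hv^*)^{-1}$. The least power that produces $X$ is $X^*\Gamma X$,
and it is attained by the input $\Hv^*\Gamma X$.

\section{Main Result}

Our main result concerns the total power constraint.

\begin{theorem}\label{thm:P}
Let $\Hv$ have full row rank. There is a number $R_0$, depending only on $m$ and
the condition number of $\Hv$, with the following property. For every $P$, a
vector $R$ with $\min_kR_k\ge R_0$ lies in $\Cc_s(P)$ if and only if
\[
R_k\le\rho_k(\Sigma,b),\qquad k=1,\dots,K,
\]
for some $\Sigma\succ0$ with $\tr(\Gamma\Sigma)\le P$ and some invertible $b$.
\end{theorem}

Achievability is proved in Section~\ref{sec:in}, and the converse in
Section~\ref{sec:out}. For single-antenna users the rank assumption loses
nothing at high rates: if $\Hv_k$ lies in the span of the other rows, then $R_k$
is bounded uniformly in $P$ by Theorem~\ref{thm:gap} below.

\begin{corollary}\label{cor:sum}
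Let $\Hv$ have full row rank and let all $\mu_k>0$. For all sufficiently large
$P$,
\[
\max_{R\in\Cc_s(P)}\sum_k\mu_kR_k
=\max_{\tr(\Gamma\Sigma)\le P,\ b}\ \sum_k\mu_k\rho_k(\Sigma,b).
\]
\end{corollary}
\begin{IEEEproof}
Every achievable vector has $R_k\le m_k\log P+O(1)$ by Theorem~\ref{thm:gap}.
Taking $b=I$ and $\Sigma$ proportional to $I$ gives $m_k\log P-O(1)$ to all
users at once. A maximizer therefore has $R_k\ge m_k\log P-O(1)\ge R_0$ for all
$k$, and Theorem~\ref{thm:P} applies.
\end{IEEEproof}

Under a matrix power constraint we obtain the entire region.

\begin{theorem}\label{thm:S}
There is a constant $c_K>0$, depending only on $K$, such that if
$\Sigma=\Hv S\Hv^*\succ0$ and $Q=\Sigma^{-1}$ satisfies
\begin{equation}
\|Q\|^2\diag Q\preceq c_KQ, \label{eq:hyp}
\end{equation}
then
\[
\Cc_s(S)=\bigcup_{b\ \mathrm{invertible}}
\bigl\{R:\ 0\le R_k\le[\rho_k(\Sigma,b)]^+\text{ for all }k\bigr\}.
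\]
\end{theorem}

\begin{corollary}\label{cor:rect}
Let $S=PS_0$, where $Q_0=(\Hv S_0\Hv^*)^{-1}$ exists. For all large $P$,
Theorem~\ref{thm:S} gives the whole region $\Cc_s(S)$. If
$\sum_{i\ne j,k}(Q_0)_{ki}(Q_0)_{ij}\ne0$ for some $j\ne k$, then for all large
$P$ this region is not a rectangle, that is, not a product of intervals.
\end{corollary}

The sum is empty for $K=2$ and is generically nonzero for $K\ge3$. The
rectangle theorem of \cite{LLPS} is thus special to two users. An approximate
version of it does hold, with no assumption on the channel.

\begin{theorem}\label{thm:gap}
For any $\Hv$ and $S$, let $\Pi=(I+\Hv S\Hv^*)^{-1}$ and
$\bar R_k=-\log|\Pi_{kk}|$. Then
\[
\prod_k\bigl[0,(\bar R_k-m_k\log2)^+\bigr]\subseteq\Cc_s(S)\subseteq
\prod_k[0,\bar R_k].
\]
The unions of these rectangles over $\tr S\le P$ bound $\Cc_s(P)$ in the same
way.
\end{theorem}

\begin{remark}
For $K=2$ we have $B_1=A_2$ and $B_2=A_1$. Taking the columns of $b$ to be
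generalized eigenvectors of the pencil $(A_1,A_2)$ turns \eqref{eq:rho} into the
corner point of \cite{LLPS}, so no threshold is needed. For $K\ge3$ we do not
know whether Theorem~\ref{thm:P} holds with $R_0=0$ after taking the closed
convex hull. Section~\ref{sec:ex} shows that hypothesis \eqref{eq:hyp} cannot
simply be deleted from Theorem~\ref{thm:S}.
\end{remark}

\section{Achievability: Joint Binning Scheme}\label{sec:in}

\subsection{Binning Inner Bound}

The following lemma is the $K$-user form of the double-binning bound of
\cite{LMSY}.

\begin{lemma}\label{lem:in}
Let $(V_1,\dots,V_K,\xv)$ be jointly Gaussian and independent of the channel
noise, with $\xv\sim\CN(0,S)$ and $\Cov(V_1,\dots,V_K)\succ0$. Then $\Cc_s(S)$
contains the vector with entries
\[
\bigl[I(V_k;Y_k)-I(V_k;V_{-k},Y_{-k})\bigr]^+
=\bigl[h(V_k|V_{-k},Y_{-k})-h(V_k|Y_k)\bigr]^+ .
\]
\end{lemma}
\begin{IEEEproof}
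If an entry is zero, replace that $V_k$ by a constant, which does not decrease
the other entries. Quantize each remaining $V_k$ to a finite variable
$\bar V_k$. A fine quantizer loses arbitrarily little of $I(V_k;Y_k)$, and
quantization cannot increase the subtracted term. It thus suffices to achieve
rates $R_k$ for which there are $R_k'$ with
\[
R_k'>H(\bar V_k|Y_k),\qquad R_k+R_k'<H(\bar V_k|\bar V_{-k},Y_{-k}).
\]

Take $n$ independent copies of all variables. Assign to each sequence
$\bar v_k^n$, independently and uniformly, a pair of bin indices $(W_k,J_k)$ of
rates $(R_k,R_k')$. We use the two standard properties of random binning
\cite{YAG}. By the first rate condition, $\bar V_k^n$ can be recovered from
$(J_k,Y_k^n)$. By the second, $(W_k,J_k)$ is close in total variation to being
uniform and independent of $(\bar V_{-k}^n,Y_{-k}^n)$. Both errors are
exponentially small on average over the binning. The side information may be
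continuous, since the proofs need only a Chernoff bound on the conditional
information density of the finite variable $\bar V_k$.

Hence, up to exponentially small errors, $(W,J)$ is uniform and $W_k$ is
independent of $(J,Y_{-k}^n)$. Also, for fixed $\delta>0$, the empirical
covariance of $\xv^n$ is at most $(1+\delta)S$ except with exponentially small
probability. Now make $(W,J)$ exactly uniform, keeping the conditional law of
$\xv^n$ given $(W,J)$, and send zero when the covariance bound fails. All errors
remain exponentially small. Fix a binning and a value of $J$ for which their sum
is at most its average. This defines a reliable code. The exponential decay
gives $I(W_k;Y_{-k}^n)\to0$, which is stronger than \eqref{eq:sec}. Time sharing
with silence removes the factor $1+\delta$.
\end{IEEEproof}

\subsection{Gaussian Codebooks}

Take $X\sim\CN(0,\Sigma)$ and $V_k=a_k^*X$, so that $X=\sum_kb_kV_k$. Then
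$\Cov(V_k|Y_k)=\alpha_k$ and $\Cov(V_k|V_{-k},Y_{-k})=\beta_k^{-1}$.
Lemma~\ref{lem:in} gives the rates $[\rho_k(\Sigma,b)]^+$, which proves
achievability in Theorems~\ref{thm:P} and~\ref{thm:S}.

For Theorem~\ref{thm:gap} we use noisy copies of the outputs, as is common in
constant-gap arguments \cite{LKK}. Take $V=X+\tilde Z$, with
$\tilde Z\sim\CN(0,2\Pi)$ independent of everything else. The resulting rates
are continuous in $\Sigma=\Hv S\Hv^*$, so we may assume $\Sigma\succ0$.
Estimating $V_k$ by $Y_k$ shows that $\Cov(V_k|Y_k)\preceq I+2\Pi_{kk}$.

Let $e_k$ be the $k$th block column of $I$. For every splitting $e_k=w+w'$,
\[
\Cov(V_k|V_{-k},Y_{-k})^{-1}=e_k^*(B_k^{-1}+2\Pi)^{-1}e_k
\preceq w^*B_kw+w'^*(2\Pi)^{-1}w' .
\]
Choose $w'=\Pi e_k$, so that $w=(I+Q)^{-1}e_k$. The right side is then
$\Pi_{kk}-\Pi_{kk}^2+\frac12\Pi_{kk}$. User $k$ therefore obtains at least
\[
\bar R_k-\log\bigl|(I+2\Pi_{kk})(\tfrac32I-\Pi_{kk})\bigr|
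\ge\bar R_k-m_k\log2,
\]
since $(1+2x)(\frac32-x)\le2$ for all real $x$.

\section{Converse: Auxiliary-Receiver Outer Bound}\label{sec:out}

\subsection{Sato-Type Outer Bound}

As in \cite{LP}, give user $k$ the eavesdroppers' outputs. Fano's inequality and
\eqref{eq:sec} yield
\begin{equation}
nR_k-o(n)\le I(W_k;Y_k^n|Y_{-k}^n)\le h(Y_k^n|Y_{-k}^n)-h(Z_k^n)\le n\bar R_k .
\label{eq:sato}
\end{equation}
The last step holds because the linear estimate of $Y_k$ from $Y_{-k}$ has
average error covariance at most $\Pi_{kk}^{-1}$. Applying this to the average
input covariance of a code also handles the total power constraint. This
completes the proof of Theorem~\ref{thm:gap}.

\subsection{Auxiliary Receivers}

Fix a code for $\Hv=I$ whose average second moment is $\Sigma_0\preceq\Sigma$.
Add to each input letter an independent $\CN(0,\Sigma-\Sigma_0)$ vector, and
reveal these vectors to all receivers, who can subtract them. We may then assume
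that $\frac1n\sum_i\E[X_iX_i^*]=\Sigma$. All information quantities and
conditional expectations below are tacitly conditioned on the added vectors.

For a Hermitian matrix $C\succeq Q$, \emph{receiver $C$} observes
\[
T_{C,i}=(C-Q)X_i+Z_{C,i},\qquad Z_{C,i}\sim\CN(0,C-Q).
\]
User $k$ is receiver $A_k$, and the coalition of the other users is receiver
$B_k$. If $\Delta=C'-C\succeq0$, then receiver $C'$ is equivalent to the pair
$(T_C,T')$, where $T'=\Delta^{1/2}X+Z'$ and $Z'$ is independent white noise.
Indeed, $T_{C'}=T_C+\Delta^{1/2}T'$ is a sufficient statistic for this pair. For
a set $\Wc$ of messages, let
\[
M(C|\Wc)=\frac1n\sum_i\E\,\Cov(X_i|T_C^n,\Wc).
\]

\begin{lemma}\label{lem:est}
Let $Q\preceq C\preceq C'$ and $\Delta=C'-C$.
\begin{enumerate}
\item[(a)] For any $\Wc$, we have $M(C|\Wc)\preceq C^{-1}$ and
\[
-\log|I-\Delta M(C'|\Wc)|\le\tfrac1nI(X^n;T'^n|T_C^n,\Wc)
\le\log|I+\Delta M(C|\Wc)| .
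\]
\item[(b)] For $\Wc\subseteq\Wc'$, put $M=M(C|\Wc)$, $N=M(C'|\Wc')$,
$\Phi=C-CMC$ and $\Psi=C'-C'NC'$. Then
\[
N\preceq M,\qquad 0\preceq\Phi\preceq\Psi,\qquad
\begin{bmatrix}M&MC-NC'\\ CM-C'N&\Psi\end{bmatrix}\succeq0 .
\]
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
We begin with (b). Second moments are averaged over $i$, and this index is
suppressed. Let $\Fc\subseteq\Fc'$ be generated by $(T_C^n,\Wc)$ and
$(T_C^n,T'^n,\Wc')$. The errors $e=X-\E[X|\Fc]$ and $e'=X-\E[X|\Fc']$ satisfy
$\E[ee^*]=M$ and $\E[ee'^*]=\E[e'e'^*]=N$, so $N\preceq M$. Put
\[
\xi=CX-T_C=QX-Z_C,\qquad \xi'=C'X-T_{C'}=\xi-\Delta^{1/2}Z'.
\]
Their second moments are $C$ and $C'$. Hence $\eta=\E[\xi|\Fc]=\xi-Ce$ and
$\eta'=\E[\xi'|\Fc']=\xi'-C'e'$ have second moments $\Phi$ and $\Psi$. Since
$Z'$ is independent of $(X^n,\Fc)$, we have $\E[\eta'|\Fc]=\eta$, which gives
$\Phi\preceq\Psi$. For the same reason $\E[e\xi'^*]=\E[e\xi^*]=MC$, so
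$\E[e\eta'^*]=MC-NC'$. The block matrix is therefore the second moment of
$(e,\eta')$.

In (a), the first claim is $\Phi\succeq0$, and the upper bound is the Gaussian
maximum-entropy bound. For the lower bound we use Stam's entropy--Fisher
information inequality \cite{DCT}, in the following form. If
$Y\in\mathbb C^\ell$ is a finite-power signal plus independent noise
$Z\sim\CN(0,I)$, and $\hat Z=\E[Z|Y]$, then for every $L\succ0$,
\[
h(Y)-h(Z)\ge\log|L|+\ell-\E[\hat Z^*L\hat Z].
\]
Apply this to $T'^n$ conditionally on $\Fc$, with $L=I_n\otimes L_0$. The
average second moment of $\hat Z_i$ is
$I-\Delta^{1/2}M(C'|\Wc)\Delta^{1/2}$. Optimizing $L_0$ gives the claim.
\end{IEEEproof}

\subsection{Joint Outer Bound}

The next lemma gives a test for exact optimality that can be applied at any
signal-to-noise ratio.

\begin{lemma}\label{lem:cert}
Let $b$ be balanced for $\mu$. Choose $0<\theta\le1$ and $\gamma,\lambda\ge1$,
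and put
\[
A_k'=\gamma A_k-(\gamma-\theta)a_k\alpha_k^{-1}a_k^*,\qquad
B_k'=B_k+(\lambda-1)g_k\beta_kg_k^* .
\]
Choose Hermitian $d_k$ with $\lambda\beta_k\prec d_k\prec\theta\alpha_k^{-1}$,
and put $\Lambda_k=(\lambda\beta_k)^{-1}-d_k^{-1}$ and
$\Lambda_k'=\theta\alpha_k^{-1}-d_k$. Suppose that for all $j\ne k$:
\begin{enumerate}
\item[(C1)] $A_j'\preceq B_k'$, and $x^*A_k'x\le x^*B_k'x$ whenever $a_k^*x=0$;
\item[(C2)] some Hermitian $C_k$ satisfies $C_kb_k=a_kd_k$ and
$Q\preceq C_k\preceq A_k'$;
\item[(C3)] $\|\Lambda_k^{-1/2}\Theta_{kj}\Lambda_j'^{-1/2}\|
\le\omega\sqrt{\mu_k\mu_j}$, where $\omega=1/(2K-2)$.
\end{enumerate}
Then $\rho(\Sigma,b)$ is the unique maximizer of $\sum_k\mu_kR_k$ over
$\Cc(\Sigma)$.
\end{lemma}
\begin{IEEEproof}
The vector $\rho(\Sigma,b)$ is positive, since $\beta_k\prec\alpha_k^{-1}$, and
it is achievable. Let $R\in\Cc(\Sigma)$ and take a corresponding sequence of
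codes. In the first three steps we fix $k$ and omit it from matrices.

\emph{Step 1: Two auxiliary receivers.} Put $\alpha'=\alpha/\theta$ and
$\beta'=\lambda\beta$, so that $A'^{-1}a=p\alpha'$ and $B'b=g\beta'$. Define
\begin{align*}
C^+&=B'+w(d-\beta')^{-1}w^*, & w&=ad-g\beta',\\
(C^-)^{-1}&=A'^{-1}+w'(d^{-1}-\alpha')^{-1}w'^*, & w'&=bd^{-1}-p\alpha' .
\end{align*}
Then $C^+\succeq B'$, $C^-\preceq A'$ and $C^+b=C^-b=ad$.

By (C2), the matrix $G=C_k^{-1}-A'^{-1}$ is positive semidefinite, with $Ga=w'$
and $a^*Ga=d^{-1}-\alpha'$. Thus $G\succeq w'(d^{-1}-\alpha')^{-1}w'^*$. It
follows that $C^-\succeq C_k\succeq Q$, so $C^-$ is a valid receiver.

If $a^*x=0$, then $\|by+x\|_{C^\pm}^2=y^*dy+\|x\|_{C^\pm}^2$ for every $y$. On
such $x$ we have $C^-\preceq A'\preceq B'\preceq C^+$ by (C1). Hence
$C^-\preceq C^+$.

\emph{Step 2: A chain of receivers.} Write $f(C)=\frac1nI(W_k;T_C^n)$ and
$f'(C)=\frac1nI(W_k;T_C^n|W_{-k})$. Fano's inequality gives
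$R_k\le f(A)+o(1)$. The coalition decodes $W_{-k}$, so \eqref{eq:sec} gives
$f'(B)=o(1)$. Since the messages are independent,
$f(C^-)\le f(C^+)\le f'(C^+)$. Therefore
\begin{align}
R_k-o(1)\le{}&[f(A)-f(A')]+[f(A')-f(C^-)]\notag\\
&+[f'(C^+)-f'(B')]+[f'(B')-f'(B)]. \label{eq:chain}
\end{align}
For $C\preceq C'$,
\[
n[f(C')-f(C)]=I(X^n;T'^n|T_C^n)-I(X^n;T'^n|T_C^n,W_k),
\]
and the same holds for $f'$ with $W_{-k}$ added to the conditioning. We bound
the four brackets by Lemma~\ref{lem:est}(a).

Let $\tilde A=A'+(1-\theta)a\alpha^{-1}a^*$. Then
$\tilde A-A=(\gamma-1)(A-a\alpha^{-1}a^*)\succeq0$, so the first bracket is at
most $\log(|\tilde A|/|A'|)=-m_k\log\theta$. The fourth is at most
$\log(|B'|/|B|)=m_k\log\lambda$. Now put
\[
M=M(A'|W_k),\quad N=M(B'|W_{-k}),\quad \Phi=A'-A'MA',\quad \Psi=B'-B'NB' .
\]
The third bracket is at most $\log|I+(C^+-B')N|$. The second is at most
\[
\log\frac{|A'|}{|C^-|}+\log|I-(A'-C^-)M|
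=\log\bigl|I+\bigl((C^-)^{-1}-A'^{-1}\bigr)\Phi\bigr| .
\]

\emph{Step 3: Linearization.} Put $u=a^*Ma\succeq0$ and $v=b^*\Psi b\succeq0$.
Since $w=(B'b\Lambda+s)d$ and $b^*B'NB'b=\beta'-v$, we have
\[
d-\beta'+w^*Nw=d\bigl[\Lambda-\Lambda v\Lambda+\Lambda b^*B'Ns+s^*NB'b\Lambda
+s^*Ns\bigr]d .
\]
Also $|d\Lambda d|/|d-\beta'|=|d|/|\beta'|$. Bounding $\log\det$ by its tangent
at $\Lambda$ gives
\[
\log|I+(C^+-B')N|\le\log\frac{|d|}{|\beta'|}-\tr(\Lambda v)
+2\re\tr(b^*B'Ns)+\tr(\Lambda^{-1}s^*Ns).
\]
The same calculation applies to the second bracket, with $(B',N,a,b,d)$ replaced
by $(A'^{-1},\Phi,b,a,d^{-1})$. This replaces $(\beta',s,\Lambda,v)$ by
$(\alpha',q,\Lambda',u)$. It replaces $b^*B'Ns$ by
$a^*A'^{-1}\Phi q=-a^*MA'q$. Adding the four bounds in \eqref{eq:chain}, we
obtain
\begin{equation}
R_k\le\rho_k(\Sigma,b)+\delta_k+o(1), \label{eq:user}
\end{equation}
where
\begin{align*}
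\delta_k={}&-\tr(\Lambda_kv_k)-\tr(\Lambda_k'u_k)
+2\re\tr\bigl(b_k^*B_k'N_ks_k-a_k^*M_kA_k'q_k\bigr)\\
&+\tr(\Lambda_k^{-1}s_k^*N_ks_k)+\tr(\Lambda_k'^{-1}q_k^*\Phi_kq_k).
\end{align*}

\emph{Step 4: Coupling the users.} For $j\ne k$, we have $A_j'\preceq B_k'$, and
$W_j$ is part of $W_{-k}$. Put $\chi_{jk}=a_j^*(M_jA_j'-N_kB_k')b_k$.
Lemma~\ref{lem:est}(b) gives
\begin{equation}
a_j^*N_ka_j\preceq u_j,\qquad b_k^*\Phi_jb_k\preceq v_k,\qquad
\begin{bmatrix}u_j&\chi_{jk}\\ \chi_{jk}^*&v_k\end{bmatrix}\succeq0 .
\label{eq:couple}
\end{equation}
Write $\bar u_j=\mu_j\tr(\Lambda_j'u_j)$, $\bar v_k=\mu_k\tr(\Lambda_kv_k)$ and
$\Omega=\sum_k(\bar u_k+\bar v_k)$. By \eqref{eq:sq}, the terms of
$\sum_k\mu_k\delta_k$ that are linear in $s_k$ or $q_k$ add up to
\[
2\re\sum_{j\ne k}\tr(\Theta_{kj}\chi_{jk})
\le\omega\sum_{j\ne k}(\bar u_j+\bar v_k)=\frac{\Omega}{2},
\]
where the sums are over ordered pairs. The inequality follows from (C3),
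\eqref{eq:couple} and Cauchy--Schwarz. The same facts give
\begin{equation}
\mu_k\tr(\Lambda_k^{-1}s_k^*N_ks_k)\le(K-1)\omega^2\sum_{j\ne k}\bar u_j,\quad
\mu_j\tr(\Lambda_j'^{-1}q_j^*\Phi_jq_j)\le(K-1)\omega^2\sum_{k\ne j}\bar v_k .
\label{eq:quad}
\end{equation}
These terms add up to at most $\Omega/4$. Hence
$\sum_k\mu_k\delta_k\le-\Omega/4$, and \eqref{eq:user} shows that
$\sum_k\mu_kR_k\le\sum_k\mu_k\rho_k$.

If equality holds, then $\Omega\to0$ along the sequence of codes. So $u_k$,
$v_k$ and the left sides of \eqref{eq:quad} tend to zero. The matrices $M_k$ and
$N_k$ are bounded, so Cauchy--Schwarz gives $\delta_k\to0$ for each $k$. By
\eqref{eq:user}, $R_k\le\rho_k$ for each $k$, and therefore $R=\rho$.
\end{IEEEproof}

\subsection{Converse Under a Matrix Power Constraint}

We now show that under \eqref{eq:hyp} the test succeeds for all positive
weights. Put $\varepsilon=\|Q\|$ and $D=\diag Q$. Taking diagonal blocks in
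\eqref{eq:hyp} gives $\varepsilon^2\le c_K$. In this subsection $c_K$ is taken
sufficiently small. The constants in $O(\cdot)$ depend only on $K$, and in
particular not on $\mu$ or $c_K$. Define the compact convex set
\[
\Bc=\bigl\{b=I+F:\ \diag F=0,\ \
\|F_{jk}Q_{kk}^{-1/2}\|\le3\sqrt\varepsilon\ \text{ for }j\ne k\bigr\}.
\]
For $b\in\Bc$ we have $\|FD^{-1/2}\|=O(\sqrt\varepsilon)$ and
$\|F\|=O(\varepsilon)$, so $b$ is invertible.

Write $\Qh=b^*Qb$, so that $\beta_k=\Qh_{kk}+F_k^*F_k$. The matrix
$Q^{1/2}bD^{-1/2}$ differs from $Q^{1/2}D^{-1/2}$ by $O(\varepsilon)$. The
latter has isometric block columns, and by \eqref{eq:hyp} its singular values
are at least $\varepsilon/\sqrt{c_K}$. Consequently,
\begin{equation}
\Qh\succeq\frac{\varepsilon^2}{4c_K}D,\qquad
\tfrac12Q_{kk}\preceq\Qh_{kk}\preceq\beta_k\preceq2Q_{kk}. \label{eq:Qhat}
\end{equation}

\begin{lemma}\label{lem:fix}
Assume \eqref{eq:hyp}. For all positive weights $\mu$ there is a balanced
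$b\in\Bc$ such that
\begin{equation}
\|q_k^*A_kq_k\|=O(\varepsilon),\qquad \alpha_k=I+O(\varepsilon),\qquad
\|\beta_k^{1/2}\Theta_{kj}\|=O(\sqrt{\varepsilon\mu_k\mu_j})\quad(j\ne k).
\label{eq:est}
\end{equation}
This $b$ satisfies the conditions of Lemma~\ref{lem:cert} with $\theta=\frac14$,
$\gamma=4$, $\lambda=10$ and $d_k=20\beta_k$.
\end{lemma}
\begin{IEEEproof}
\emph{Existence.} For $b\in\Bc$ and each $j$, let
\[
G_j=b_{-j}^*A_jb_{-j},\qquad
D_j^\mu=\diag\Bigl(\frac{\mu_j}{\mu_k}\beta_k\Bigr)_{k\ne j},\qquad
\tau_j=(D_j^\mu+G_j)^{-1}F_{-j}^*F_j .
\]
Denote the blocks of $\tau_j$ by $\tau_{kj}$, $k\ne j$. Since $A_j\succeq Q$,
\eqref{eq:Qhat} gives
\begin{equation}
\|\tau_j^*(D_j^\mu+G_j)\tau_j\|
\le\frac{4c_K}{\varepsilon^2}\|FD^{-1/2}\|^2\|F\|^2=O(c_K\varepsilon).
\label{eq:tau}
\end{equation}
Define a new matrix $\tilde F$, with zero diagonal blocks, by
\[
\tilde F_{jk}^*=-\Qh_{kj}-(G_j\tau_j)_k .
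\]
The $k$th diagonal block of $G_j$ is at most $\beta_k$, because
$A_j\preceq B_k$. By Cauchy--Schwarz, \eqref{eq:Qhat} and \eqref{eq:tau},
\[
\|Q_{kk}^{-1/2}\tilde F_{jk}^*\|\le2\sqrt\varepsilon+O(\sqrt{c_K\varepsilon})
\le3\sqrt\varepsilon .
\]
Thus $I+F\mapsto I+\tilde F$ maps $\Bc$ continuously into itself. By Brouwer's
theorem it has a fixed point $b$.

For $k\ne j$, direct expansion gives
\[
b_k^*A_jb_j=\Qh_{kj}+F_{jk}^*,\qquad
b_k^*B_kb_j=\Qh_{kj}+F_{jk}^*+F_k^*F_j .
\]
At the fixed point, the first identity yields
$b_{-j}^*A_j(b_j+b_{-j}\tau_j)=0$. Together with
$a_j^*(b_j+b_{-j}\tau_j)=I$, this shows that $p_j=b_j+b_{-j}\tau_j$. Hence
$a_k^*p_j=\tau_{kj}$. The second identity yields
\[
b_k^*B_kb_j=-(G_j\tau_j)_k+F_k^*F_j=\frac{\mu_j}{\mu_k}\beta_k\tau_{kj}.
\]
So $b$ is balanced, with $\Theta_{kj}=\mu_j\tau_{kj}$ and $q_j=-b_{-j}\tau_j$.
The estimates \eqref{eq:est} follow from \eqref{eq:tau}, \eqref{eq:pyth} and
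$b_k^*A_kb_k=I+\Qh_{kk}$.

\emph{Condition (C3).} We have $\Lambda_k=\beta_k^{-1}/20$ and
$\Lambda_k'=\frac14I+O(\varepsilon)$. Both are positive definite, and (C3)
follows from \eqref{eq:est}.

\emph{Condition (C2).} Take
$C_k=a_kd_ka_k^*+2(I-b_ka_k^*)^*Q(I-b_ka_k^*)$, so that $C_kb_k=a_kd_k$. For a
vector $x$, put $y=a_k^*x$ and $x'=x-p_ky$. Then
\[
\|x\|_{A_k}^2=y^*\alpha_k^{-1}y+\|x'\|_{A_k}^2,\qquad
\|x\|_{A_k'}^2=\tfrac14y^*\alpha_k^{-1}y+4\|x'\|_{A_k}^2 .
\]
Since $x-b_ky=x'-q_ky$ and $d_k+4q_k^*A_kq_k=O(\varepsilon)$,
\begin{align*}
\|x\|_Q^2&\le2y^*\beta_ky+2\|x-b_ky\|_Q^2\le\|x\|_{C_k}^2\\
&\le y^*(d_k+4q_k^*A_kq_k)y+4\|x'\|_{A_k}^2\le\|x\|_{A_k'}^2 .
\end{align*}

\emph{Condition (C1).} It suffices to prove that
\begin{equation}
A_k'\preceq8Q+\tfrac12E_k,\qquad B_k'\succeq8Q+\tfrac12(I-E_k).
\label{eq:sand}
\end{equation}
Indeed, $E_j\preceq I-E_k$ for $j\ne k$. If $a_k^*x=0$, then $x$ lies in the
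range of $b_{-k}$, so $\|E_kx\|=O(\varepsilon)\|x\|\le\|(I-E_k)x\|$.

Let $x_k$ be the $k$th block of $x$, and put $z=x-b_kx_k$. Then $E_kz=0$, so
$\|z\|_{A_k}=\|z\|_Q$. Since $x'$ has the least $A_k$-norm among the vectors
$x-p_k\tilde y$,
\[
\|x'\|_{A_k}\le\|z\|_Q+\|q_kx_k\|_{A_k}\le\|x\|_Q+O(\sqrt\varepsilon)\|x_k\| .
\]
Therefore
\[
\|x\|_{A_k'}^2=\tfrac14\|x\|_{A_k}^2+\tfrac{15}4\|x'\|_{A_k}^2
\le\tfrac{31}4\|x\|_Q^2+\bigl(\tfrac14+O(\varepsilon)\bigr)\|x_k\|^2,
\]
which gives the first bound in \eqref{eq:sand}.

For the second, put $\zeta=\|\beta_k^{1/2}x_k\|$. We have
$\|b_kx_k\|_Q\le\zeta$, $\|F_kx_k\|=O(\sqrt\varepsilon)\zeta$ and
$\|z\|_Q\le\sqrt\varepsilon\|z\|$. Also,
\[
\|\beta_k^{-1/2}b_k^*B_kz\|=\|\beta_k^{-1/2}(b_k^*Qz+F_k^*z)\|
=O(\sqrt\varepsilon)\|z\| .
\]
Up to errors $O(\sqrt\varepsilon)(\zeta^2+\|z\|^2)$, it follows that
\[
\|x\|_{B_k'}^2=10\zeta^2+\|z\|^2,\qquad \|x\|_Q^2\le\zeta^2,\qquad
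\|(I-E_k)x\|^2=\|z\|^2 .
\]
This proves the second bound.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:S}]
Let $R^0\in\Cc(\Sigma)$ and $\ell>0$. Let $R^\ell$ minimize
$\sum_ke^{\ell(R_k^0-R_k)}$ over the compact convex set $\Cc(\Sigma)$. The
minimum is at most $K$, so $R_k^\ell\ge R_k^0-(\log K)/\ell$. Moreover, $R^\ell$
maximizes $\sum_k\mu_kR_k$ for the positive weights
$\mu_k=e^{\ell(R_k^0-R_k^\ell)}$. By Lemmas~\ref{lem:cert} and~\ref{lem:fix},
$R^\ell=\rho(\Sigma,b)$ for some $b\in\Bc$. Let $\ell\to\infty$ and use the
compactness of $\Bc$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:rect}]
Since $Q=Q_0/P$, condition \eqref{eq:hyp} holds for large $P$. Take $b$ from
Lemma~\ref{lem:fix} with equal weights. If the region is a rectangle, then its
corner is $\rho(\Sigma,b)$.

Replace $b_{-j}$ by a basis of the $A_j$-orthogonal complement of the range of
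$b_j$. This leaves $\beta_j$ unchanged and turns $\alpha_j^{-1}$ into
$b_j^*A_jb_j$. By \eqref{eq:pyth}, it strictly increases $\rho_j$ unless
$q_j=0$. Hence every $\tau_j$ is zero. It follows that $F_k^*F_j=0$ and
$F_{jk}^*=-\Qh_{kj}=-Q_{kj}+O(\varepsilon^2)$ for all $j\ne k$. Thus
$\sum_{i\ne j,k}Q_{ki}Q_{ij}=O(\varepsilon^3)$. For large $P$ this contradicts
the assumption.
\end{IEEEproof}

\subsection{Converse Under a Total Power Constraint}

To prove Theorem~\ref{thm:P}, we show that the least power needed for a rate
vector is attained at a covariance that satisfies \eqref{eq:hyp}. Rescale $\Hv$
and $P$ so that $\|\Gamma\|=1$. We write $A\asymp B$ if
$c^{-1}B\preceq A\preceq cB$ for a constant $c$ that depends only on $m$ and the
condition number of $\Hv$. In particular, $\Gamma\asymp I$.

Let $\Gc$ be the closure of $\{(\Sigma,R):R\in\Cc(\Sigma)\}$. This set is
convex. Time sharing with silence shows that its section at any $\Sigma\succ0$
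is $\Cc(\Sigma)$. Fix $R\in\Cc_s(P)$ with $\min_kR_k\ge R_0$. By compactness,
$(\Sigma_P,R)\in\Gc$ for some $\Sigma_P$ with $\tr(\Gamma\Sigma_P)\le P$. Put
\[
\Sigma_R=\diag\bigl(e^{R_k/m_k}I_{m_k}\bigr)_k .
\]
We will choose a constant $L>2m$ first, and then $R_0$ large in terms of $L$.

Consider the convex program
\[
\text{minimize }\tr(\Gamma\Sigma')\quad\text{subject to}\quad
(\Sigma',R')\in\Gc,\quad R'\ge R,\quad \tr(\Sigma_R^{-1}\Sigma')\le L .
\]
It is strictly feasible, as $\Sigma'=2\Sigma_R$ and $b=I$ show. Let $(\Sigma,R)$
be a minimizer. There are Lagrange multipliers $\mu_k\ge0$ and $\nu\ge0$ such
that $(\Sigma,R)$ maximizes
\begin{equation}
\sum_k\mu_kR_k'-\tr(\Gamma'\Sigma'),\qquad \Gamma'=\Gamma+\nu\Sigma_R^{-1},
\label{eq:lag}
\end{equation}
over $\Gc$. Moreover, $\nu=0$ unless $\tr(\Sigma_R^{-1}\Sigma)=L$.

\emph{Step 1: $\Sigma$ satisfies \eqref{eq:hyp}.} We have
$\Sigma\preceq L\Sigma_R$, so
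\[
\tilde\Pi:=\Sigma_R^{1/2}(I+\Sigma)^{-1}\Sigma_R^{1/2}\succeq(L+1)^{-1}I .
\]
By \eqref{eq:sato}, $|\tilde\Pi_{kk}|\le1$ for each $k$. Hence
$\tilde\Pi\preceq K(L+1)^mI$. For large $R_0$ this gives
$\Sigma\succeq\Sigma_R/L'$, where $L'=2K(L+1)^m$. Therefore $D\preceq LL'Q$ and
$\varepsilon\le L'e^{-R_0/m}$, and \eqref{eq:hyp} holds for large $R_0$.

\emph{Step 2: Stationarity.} Approximate $\mu$ by positive weights, and let
$b\in\Bc$ be a limit of the corresponding matrices of Lemma~\ref{lem:fix}. Then
$\sum_k\mu_kR_k=\sum_k\mu_k\rho_k(\Sigma,b)$, since both sides equal the largest
weighted sum on $\Cc(\Sigma)$. The vector $\rho(\Sigma',b)$ is positive and
achievable for $\Sigma'$ near $\Sigma$. So $\Sigma$ is a local maximizer of
$\sum_k\mu_k\rho_k(\Sigma',b)-\tr(\Gamma'\Sigma')$. Differentiating with respect
to $Q$ gives
\[
\Sigma\Gamma'\Sigma=\sum_k\mu_k\bigl(b_k\beta_k^{-1}b_k^*-p_k\alpha_kp_k^*\bigr).
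\]
Put $\Xi=\diag(\mu_k\beta_k^{-1})_k$. For positive weights,
\[
\sum_j\mu_jp_j\alpha_jp_j^*=b\,\Xi^{1/2}OO^*\Xi^{1/2}b^*,\qquad
O_{kj}=\sqrt{\mu_j/\mu_k}\;\beta_k^{1/2}a_k^*p_j\alpha_j^{1/2}.
\]
By \eqref{eq:Qhat} and \eqref{eq:est}, every block $O_{kj}$ has norm at most a
constant times $\sqrt\varepsilon$. The left side is therefore at most
$\frac12b\,\Xi\,b^*$, and this bound passes to the limit. We obtain
\begin{equation}
\tfrac12\Xi\preceq\Qh^{-1}(b^*\Gamma'b)\Qh^{-1}\preceq\Xi . \label{eq:kkt}
\end{equation}
In particular, all $\mu_k$ are positive. We may thus take $b$ to be the matrix
of Lemma~\ref{lem:fix} for $\mu$ itself. The uniqueness in Lemma~\ref{lem:cert}
then gives $R=\rho(\Sigma,b)$.

\emph{Step 3: The extra constraint is inactive.} Since
$D\preceq L'\Sigma_R^{-1}$, we have
$\|F\Sigma_R^{1/2}\|=O(\sqrt{\varepsilon L'})$. For large $R_0$, both $b$ and
$\Sigma_R^{-1/2}b\Sigma_R^{1/2}$ are therefore within $\frac12$ of $I$ in norm.
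It follows that
\[
b\Sigma_Rb^*\asymp\Sigma_R,\qquad
b^*\Gamma'b\asymp\Upsilon:=I+\nu\Sigma_R^{-1}.
\]
The matrix $\Upsilon$ is a scalar $\upsilon_k$ on the $k$th block. By
\eqref{eq:kkt}, $(\Upsilon^{1/2}\Qh^{-1}\Upsilon^{1/2})^2\asymp\Upsilon\Xi$. The
matrix square root is monotone, so
\[
\Qh\asymp\diag\bigl((\upsilon_k/\mu_k)^{1/2}\beta_k^{1/2}\bigr)_k .
\]
But $\Qh_{kk}\asymp\beta_k$ by \eqref{eq:Qhat}. Hence
$\beta_k\asymp(\upsilon_k/\mu_k)I$ and $\Qh\asymp\diag(\beta_k)_k$. Since
$R_k=-\log|\alpha_k|-\log|\beta_k|$ and $\alpha_k\asymp I$, we get
$\beta_k\asymp e^{-R_k/m_k}I$. Thus
\[
\Sigma=b\Qh^{-1}b^*\asymp\Sigma_R ,
\]
with constants that do not depend on $L$. If $L$ was chosen large enough, then
$\tr(\Sigma_R^{-1}\Sigma)<L$, and so $\nu=0$. Comparing $(\Sigma,R)$ with
$(\Sigma_P,R)$ in \eqref{eq:lag} gives $\tr(\Gamma\Sigma)\le P$. Since
$R=\rho(\Sigma,b)$, Theorem~\ref{thm:P} follows.

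\section{Numerical Examples}\label{sec:ex}

In both examples there are three single-antenna users, $\Hv=I$, and the matrix
power constraint is $\Sigma$. Let $\mathbf 1$ be the all-ones vector.

The first example shows that Lemma~\ref{lem:cert} applies at moderate rates. Let
$\Sigma$ have eigenvalue $1616/937\approx1.72$ on $\mathbf 1$ and eigenvalue
$12221/898\approx13.61$ on $\mathbf 1^\perp$. Let $b$ have unit diagonal and
off-diagonal entries $-1/10$. Then $\Qh$ has diagonal entries $462/2525$ and
off-diagonal entries $19/202$. The matrix $b$ is balanced for $\mu=(1,1,1)$,
with
\[
\Theta_{kj}=\frac1{50},\qquad \beta_k=\frac{41}{202},\qquad
\alpha_k^{-1}=\frac{238.912}{202},\qquad b_k^*A_kb_k=\frac{238.96}{202}.
\]
Take $\theta=3/4$, $\gamma=6/5$, $\lambda=2$ and $d_k=3/5$. To three decimals,
\[
b^*A_1'b=\begin{bmatrix}.887&-.007&-.007\\-.007&.232&.125\\-.007&.125&.232\end{bmatrix},
\qquad
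b^*B_2'b=\begin{bmatrix}1.193&.008&-.106\\.008&.406&.008\\-.106&.008&1.193\end{bmatrix},
\]
and the other matrices are obtained by permuting the users.

Condition (C1) follows by diagonal dominance. For (C2), let $b^*C_1b$ have first
row $(3/5,0,0)$, and let its lower $2\times2$ block be that of $\Qh$ with $1/40$
added to each entry. Then $b^*(A_1'-C_1)b$ is diagonally dominant, and
$C_1\succeq Q$ because $0.417/40>0.0941^2$. The norm in (C3) is less than
$0.05$. The secrecy sum capacity is therefore exactly
\[
3\log_2\frac{238.912}{41}\approx7.628\ \text{bits}.
\]
Zero forcing, which uses a diagonal covariance below $\Sigma$, achieves at most
$4.34$ bits. Each user alone can achieve $\log_2(238.96/41)$ bits, which exceeds
one third of the sum capacity. So the region is not a rectangle.

The second example shows that Theorem~\ref{thm:S} needs a hypothesis. Let $Q$
have eigenvalue $1/10$ on $\mathbf 1$ and $100$ on $\mathbf 1^\perp$. Let $G$
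have eigenvalues $2/5$ and $4$ on the same spaces. Since $(G^{-1})_{kk}=1$, we
have $G\succeq E_k$. Thus $A_k\preceq Q+G$ and $B_k\succeq Q+I-G\succ0$. By
Hadamard's inequality, every $b$ satisfies
\[
\sum_k\rho_k(\Sigma,b)\le\log\frac{|Q+G|}{|Q+I-G|}
=\log\frac{0.5\cdot104^2}{0.7\cdot97^2}<0 .
\]
No $b$ gives three positive rates at this $\Sigma$, although zero forcing with
the smaller covariance $I/100$ does.

\end{document}
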